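\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Twisted cohomology and loops near infinity]{An elementary proof of a vanishing theorem for the first twisted cohomology, with applications to line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vanishing theorem of Bailet, Dimca and Yoshinaga for the first cohomology of a rank one local system is proved by a covering space argument, without perverse sheaves or Lefschetz theorems. The argument needs less than their affineness hypothesis. For line arrangements, the weaker hypothesis follows from a combinatorial inequality.
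\end{abstract}

\maketitle

\section{Introduction}

In this note we give an elementary proof of the main theorem of Bailet, Dimca and Yoshinaga \cite[Theorem 4.1]{BDY}, see Theorem \ref{thm:main}. Roughly speaking, it says that $H^1(U,\LL)=0$ when $U$ is a hypersurface complement in a smooth affine variety $U'$ of dimension $N\geq 2$, and the rank one local system $\LL$ has nontrivial monodromy around every divisor at infinity of $U'$. The proof in \cite{BDY} follows the method of Cohen, Dimca and Orlik \cite{CDO}. It rests on the Zariski theorem of Lefschetz type, Nagata's theorem on affine surfaces, the perversity of direct images under quasi-finite affine maps, and Artin's vanishing theorem for perverse sheaves. None of these results is used here. Our tools are the primitive element theorem, the Poincar\'e lemma, general position for loops and the lifting of homotopies.

The proof consists of two observations. In section 2 we show that every loop in $U$ can be pushed towards infinity, see Proposition \ref{prop:loops}. In section 3 we show that a closed $\LL$-valued $1$-form has exactly one primitive near each point at infinity, because a map $z\mapsto tz+c$ with $t\neq 1$ has exactly one fixed point, see Lemma \ref{lem:local}. The theorem follows in section 4: the local primitives glue, and the resulting primitive is unchanged by continuation along any loop.

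Both observations have classical sources. Lemma \ref{lem:local} is the low degree case of the local vanishing used in \cite{CDO,BDY}, written in the familiar language of affine monodromy. The idea of controlling twisted cohomology from a neighbourhood of infinity goes back to Libgober \cite{Li}, see also \cite{DM}, and the necessary control of the fundamental group is usually obtained from a Lefschetz theorem. Proposition \ref{prop:loops} is a statement of this type, close to Nori's weak Lefschetz theorem \cite{No}, and we do not claim the statement as new. We prove it using the projection and the section from the Zariski--van Kampen method \cite{vK}. The simplification comes from placing \emph{both} the fiber and the section outside a large ball in $\C^N$, and then lifting to $U$ along an arbitrary dominant map. No transversality or properness has to be arranged.

As a result, all we need from $U'$ is that it carries $N$ algebraically independent regular functions. The final section, which plays no role in the proof of the theorem, applies this to line arrangements. Proposition \ref{prop:lines} extends to more general local systems a criterion which Xie, Yu and Zheng \cite{XYZ} proved for Milnor fibers by Hodge theory. It implies \cite[Proposition 4.3]{BDY} without the extra condition imposed there, an improvement first obtained by Xie \cite{Xie} using logarithmic de Rham complexes.

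\section{Loops near infinity on smooth varieties}

All varieties are complex and irreducible. Topological terms refer to the classical topology unless stated otherwise, homotopies of loops fix the base point, and $\|\cdot\|$ is the Euclidean norm.

\begin{proposition}\label{prop:loops}
Let $U$ be a smooth variety of dimension $N\geq 2$, let $f_1,\dots,f_N$ be algebraically independent regular functions on $U$, and set $f=(f_1,\dots,f_N):U\to\C^N$. For every $R>0$ there is a point $u\in U$ such that each loop in $U$ based at $u$ is homotopic to a loop contained in $\{\|f\|>R\}$.
\end{proposition}

\begin{proof}
We first recall why $f$ is generically a covering. By the primitive element theorem, $U$ is birational over $\C^N$ to a hypersurface $Y=\{Q(z,w)=0\}\subset\C^N\times\C$, with $Q$ irreducible and monic in $w$. So $Y\sm Z$ is identified with a Zariski open subset of $U$, for some Zariski closed $Z\subset Y$ of dimension $<N$. Take a nonconstant squarefree polynomial $P$ on $\C^N$ vanishing on the projection of $Z$ and on the zeros of the discriminant of $Q$. The part of $Y$ above $\{P\neq 0\}$ is then a Zariski open subset $U_1\subset U$, and $f:U_1\to\{P\neq 0\}$ is a finite covering.

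After a unitary change of coordinates and a rescaling of $P$, we may write
\[
P(x,y)=y^d+c_1(x)y^{d-1}+\dots+c_d(x),\qquad (x,y)\in\C^{N-1}\times\C .
\]
Let $B\subset\C^{N-1}$ be the set of those $x$ for which $P(x,\cdot)$ has $d$ distinct roots. It is Zariski open, and it is nonempty since $P$ is squarefree. Set
\[
V=\{(x,y)\ :\ x\in B,\ P(x,y)\neq 0\}.
\]
The projection $\pi:V\to B$ is a fiber bundle. Indeed, near $x_0\in B$ the roots are holomorphic functions $r_j(x)$. Choose smooth compactly supported functions $\chi_j$ on $\C$ with $\chi_j(r_k(x_0))=\delta_{jk}$. For $x$ near $x_0$, the map $y\mapsto y+\sum_j\chi_j(y)(r_j(x)-r_j(x_0))$ is a diffeomorphism of $\C$ sending each $r_j(x_0)$ to $r_j(x)$, and these maps form a local trivialization.

The roots of $P(x,\cdot)$ have modulus at most $1+\sum_k|c_k(x)|$, so $\pi$ has the continuous section
\[
\sigma(x)=\Big(x,\ R+1+\sum_k|c_k(x)|\Big).
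\]
Since $N\geq 2$, there is a point $b\in B$ with $\|b\|>R$. Then \emph{both $\pi^{-1}(b)$ and $\sigma(B)$ lie outside the closed ball of radius $R$}. If $\gamma$ is a loop in $V$ based at $\sigma(b)$, the loop $\gamma\cdot(\sigma\pi\gamma)^{-1}$ has null-homotopic projection to $B$, and hence is homotopic to a loop in the fiber $\pi^{-1}(b)$. Thus $\gamma$ is homotopic in $V$ to a loop in $\pi^{-1}(b)\cup\sigma(B)$, which misses the ball.

Finally, let $U_0=U_1\cap f^{-1}(V)$ and choose $u\in U_0$ above $\sigma(b)$. Any loop in the manifold $U$ based at $u$ can be moved into $U_0$, because $U\sm U_0$ is a closed algebraic subset of real codimension at least $2$. Deform its image in $V$ out of the ball as above, and lift this homotopy through the covering $f:U_0\to V$. The resulting loop lies in $\{\|f\|>R\}$.
\end{proof}

\section{Local systems and primitives}

Let $\LL$ be a rank one local system on a manifold $U$, and let $(L,\nabla)$ be the flat line bundle whose sheaf of flat sections is $\LL$. By de Rham's theorem, $H^1(U,\LL)$ is the space of closed smooth $L$-valued $1$-forms modulo the exact ones. Fix such a closed form $\omega$. A \emph{primitive} of $\omega$ on an open set is a smooth section $g$ of $L$ on that set with $\nabla g=\omega$.

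On a small ball primitives exist by the Poincar\'e lemma, and they are unique up to adding a flat section. Hence the germs of primitives form a covering space of $U$, whose fiber $A_u$ at $u$ is an affine line with direction $\LL_u$. A loop based at $u$ acts on $A_u$ by an affine map $z\mapsto tz+c$, where $t$ is the monodromy of $\LL$ along the loop. As for the sections of any covering space, for a connected open set $\Omega\ni u$ there is a bijection
\begin{equation}\label{eq:fixed}
\{\text{primitives of $\omega$ on $\Omega$}\}\ \longleftrightarrow\ \{\text{points of $A_u$ fixed by $\pi_1(\Omega,u)$}\}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $\Omega\subset U$ be a connected open set such that $\pi_1(\Omega)$ is abelian and $\LL|_\Omega$ is nontrivial. Then $\omega$ has exactly one primitive on $\Omega$.
\end{lemma}

\begin{proof}
Some loop in $\Omega$ acts by $z\mapsto tz+c$ with $t\neq 1$. This map has a unique fixed point, which is therefore fixed by every map commuting with it. Now apply \eqref{eq:fixed}.
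\end{proof}

\section{The vanishing theorem}

With $U'$ affine, the following statement is \cite[Theorem 4.1]{BDY}.

\begin{theorem}\label{thm:main}
Let $D$ be a divisor with irreducible components $D_1,\dots,D_n$ on a smooth proper variety $S$ of dimension $N\geq 2$, and let $D'=\sum_{i\in I}D_i$ for some $I\subset\{1,\dots,n\}$. Put $U=S\sm D$ and $U'=S\sm D'$. Let $\LL$ be a rank one local system on $U$, with monodromy $t_i$ around $D_i$. Suppose that
\begin{itemize}
\item[(i)] $D$ has normal crossings near every point of $D'$;
\item[(ii)] $t_i\neq 1$ for every $i\in I$;
\item[(iii)] $U'$ is affine or, more generally, there are $N$ algebraically independent regular functions on $U'$.
\end{itemize}
Then $H^1(U,\LL)=0$.
\end{theorem}

An affine $U'$ does have such functions, since its coordinate ring has transcendence degree $N$.

\begin{proof}
Let $\omega$ be a closed $L$-valued $1$-form on $U$. We have to find a primitive of $\omega$ on $U$.

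By (i), each $p\in D'$ has arbitrarily small polydisc neighbourhoods $\Delta$ in which $D$ is given by $z_1\cdots z_k=0$, and one of these branches belongs to $D'$. The set $\Delta\cap U$ is connected, its fundamental group is $\mathbb{Z}^k$, and $\LL$ is nontrivial on it by (ii). By Lemma \ref{lem:local}, $\omega$ has exactly one primitive on $\Delta\cap U$.

To glue these primitives, fix a metric on $S$, with open balls $B(p,r)$. For each $p\in D'$ choose $r_p>0$ such that $\omega$ has a primitive $g_p$ on $B(p,3r_p)\cap U$, and then choose a polydisc neighbourhood $\Delta_p\subset B(p,r_p)$ as above. If $\Delta_p$ meets $\Delta_q$ and, say, $r_q\leq r_p$, then $\Delta_q\subset B(p,3r_p)$, so $g_p=g_q$ on $\Delta_q\cap U$ by uniqueness. We thus obtain a primitive $g$ on $W\cap U$, where $W=\bigcup_{p\in D'}\Delta_p$.

Let $f:U'\to\C^N$ be given by the functions in (iii). Since $S$ is proper, $S\sm W$ is a compact subset of $U'$, so $\|f\|\leq R$ on it for some $R>0$. By Proposition \ref{prop:loops}, there is a point $u\in W\cap U$ such that every element of $\pi_1(U,u)$ is represented by a loop in $W\cap U$. The germ of $g$ at $u$ is fixed by all such loops. By \eqref{eq:fixed}, $\omega$ has a primitive on $U$.
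\end{proof}

\begin{remark}
No projective embedding of $S$ is needed, and the assumption $N\geq 2$ serves only to choose the point $b$ in Proposition \ref{prop:loops}. The same proof applies to a local system of any finite rank, provided that $1$ is not an eigenvalue of the monodromy $T_i$ around $D_i$ for $i\in I$. Indeed, a map $z\mapsto T_iz+c$ then still has a unique fixed point.
\end{remark}

\section{Applications to line arrangements}

Let $\A=\{H_1,\dots,H_n\}$ be a line arrangement in $\PP^2$ with complement $M(\A)$. Let $\LL$ be a rank one local system on $M(\A)$ whose monodromy $t_i$ around $H_i$ is different from $1$ for every $i$. As in \cite{BDY}, write $T$ for the set of points of multiplicity at least $3$, and $T_{=1}$ for the set of $p\in T$ with $\prod_{H_i\ni p}t_i=1$.

For the local systems attached to the Milnor fiber, that is, when all the $t_i$ are equal, the next result is \cite[Theorem 1.5]{XYZ}.

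\begin{proposition}\label{prop:lines}
For real numbers $a_1,\dots,a_n$, put $a=\sum_i a_i$ and $a_p=\sum_{H_i\ni p}a_i$. If the $a_i$ can be chosen so that
\begin{equation}\label{eq:ineq}
a^2>\sum_{p\in T_{=1}}a_p^2,
\end{equation}
then $H^1(M(\A),\LL)=0$.
\end{proposition}

\begin{proof}
Two lines have only one common point, so the coefficient of $a_ia_j$ in $a^2-\sum_{p\in T_{=1}}a_p^2$ is nonnegative for $i\neq j$. We may therefore replace each $a_i$ by $|a_i|$. By continuity and homogeneity, we may then assume that the $a_i$ are nonnegative integers.

Let $S$ be the blow-up of $\PP^2$ at $T$, and let $D$ be the reduced total transform of $\A$, a normal crossing divisor. The monodromy around the exceptional curve $E_p$ is $\prod_{H_i\ni p}t_i$. Let $D'$ be the sum of all components of $D$ other than the $E_p$ with $p\in T_{=1}$. Then conditions (i) and (ii) of Theorem \ref{thm:main} hold, and it remains to check (iii).

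The forms of degree $ma-1$ in $x,y,z$ make up a space of dimension $ma(ma+1)/2$. Having multiplicity at least $ma_p$ at $p$ imposes at most $ma_p(ma_p+1)/2$ linear conditions. By \eqref{eq:ineq}, for a large integer $m$ some form $G\neq 0$ of degree $ma-1$ satisfies these conditions at every $p\in T_{=1}$. Let $\ell_i=0$ be an equation of $H_i$, and put $Q=\prod_i\ell_i^{ma_i}$. This form has degree $ma$, and multiplicity exactly $ma_p$ at $p$. The rational functions
\[
xG/Q,\qquad yG/Q,\qquad zG/Q
\]
on $S$ have no poles outside $D$, and no pole along $E_p$ for $p\in T_{=1}$. So they are regular on $S\sm D'$. Their ratios generate the function field of $\PP^2$, hence two of the three functions are algebraically independent.
\end{proof}

The following statement was expected in \cite[Remark 4.4]{BDY}, and is a case of \cite[Theorem 1.5]{Xie}.

\begin{corollary}
If $\A$ is not a pencil and some line of $\A$ contains exactly one point of $T_{=1}$, then $H^1(M(\A),\LL)=0$.
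\end{corollary}

\begin{proof}
Number the lines so that $H_1\cap T_{=1}=\{p\}$ and $p\notin H_2$. Take $a_1=k$, $a_2=1$ and all other $a_i$ zero. Then \eqref{eq:ineq} reads $(k+1)^2>k^2+\#(H_2\cap T_{=1})$, which holds for large $k$.
\end{proof}

\begin{example}
Let $\A$ be a generic plane section of the reflection arrangement of type $G_{31}$. It has $60$ lines, and $T$ consists of triple points and of $30$ points of multiplicity $6$, see \cite[Section 5]{BDY}. Suppose that all the $t_i$ are equal to a number $\lambda$ with $\lambda^3\neq 1$. Then $T_{=1}$ contains no triple point, and \eqref{eq:ineq} holds with all $a_i=1$, because $60^2>30\cdot 6^2$. Hence $H^1(M(\A),\LL)=0$. This includes the case where $\lambda$ has order $6$, which is treated in \cite{BDY} with the help of a computer. Earlier computer-free proofs of that case are provided by \cite{Sa} and \cite{XYZ}.
\end{example}

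\end{document}
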